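\documentclass[12pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}

\DeclareMathOperator{\ev}{ev}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\bfh}{\mathbf{H}}
\newcommand{\wk}{\mathtt{k}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{On the preservation of pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Axiomatic Cohesion, the role of the realization/singular adjunction is played by a geometric morphism ${g:\calF\rightarrow\calE}$, between pre-cohesive toposes over a base $\calS$, that {\em preserves pieces}. Marmolejo and Menni proved that the direct image of such a morphism preserves weakly Kan objects, and that $g$ determines an $\calS$-enriched adjunction between Hurewicz categories. We give a simpler proof, over an arbitrary base topos. Once the `pieces' functor of $\calF$ is factored through $g_*$, both assertions follow from the fact that a right adjoint preserves powers, and the coherence calculation at the centre of the original proof is not needed. The method also shows that the preservation of indexed coproducts may be dropped from the hypotheses.
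\end{abstract}

\tableofcontents

\section{Introduction}

Lawvere associates in \cite{Lawvere07} a homotopy category to each cohesive topos of spaces, and uses his Continuity axiom to relate it to the base. Simplicial sets do not satisfy that axiom \cite{Menni2014}. Marmolejo and Menni \cite{MM} therefore single out the objects at which it holds, call them {\em weakly Kan}, and study the geometric morphisms that compare a `continuous' topos with a `combinatorial' one. Their main result is an axiomatic version of two classical facts \cite{GabrielZisman}: singular complexes are Kan, and the realization/singular adjunction descends to homotopy classes of maps. It consists of Propositions~8.6 and~9.4 in \cite{MM}, and may be stated as follows. (The terminology is recalled in Section~\ref{SecPre}.)

\begin{theorem}[Marmolejo--Menni]\label{ThmMain}
Let ${g:\calF\rightarrow\calE}$ and ${p:\calE\rightarrow\calS}$ be geometric morphisms such that $p$ and ${f=pg}$ are pre-cohesive. If $g$ preserves pieces then the following hold.
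\begin{enumerate}
\item If $F$ is weakly Kan in $\calF$ then ${g_*F}$ is weakly Kan in $\calE$.
\item The adjunction ${g^*\dashv g_*}$ induces an $\calS$-enriched adjunction between the Hurewicz categories $\bfh\calE$ and $\bfh\calF$.
\item If $f$ is cohesive, the latter restricts to an adjunction between ${\bfh(\wk\calE)}$ and $\bfh\calF$.
\end{enumerate}
\end{theorem}

As explained loc.~cit., it is easy to produce some iso ${p_!((g_*F)^{p^*A})\cong(p_!g_*F)^A}$ when $F$ is weakly Kan. The difficulty is to show that the {\em canonical} map is one. The solution in \cite{MM} moves the exponential to $\calF$ along $g^*$, and then checks that the canonical maps for $p_!$ and $f_!$ agree modulo two isos ${f_!g^*\cong p_!}$ and ${p_!g_*\cong f_!}$. This takes Lemmas~8.1 to~8.5 there, and depends on the relation between those two isos.

The proof below rests on three observations.
\begin{enumerate}
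\item The theorem depends on $f_!$ only up to natural iso, so we may take ${f_!=p_!g_*}$.
\item To be weakly Kan is to have one's powers preserved by the `pieces' functor. Since $g_*$ preserves powers, ${p_!g_*}$ preserves those of $F$ exactly when $p_!$ preserves those of ${g_*F}$.
\item The iso expressing that $g_*$ preserves powers also says, after applying $p_!$, that the unit of $g$ consists of universal arrows in $\bfh\calE$.
\end{enumerate}
Thus the iso ${f_!g^*\cong p_!}$ is never used, and there is no compatibility between two isos to check.

The ingredients are classical. Change of base and the comparison maps $\kappa$ go back to Eilenberg and Kelly \cite{EilenbergKelly}, and Lemma~\ref{LemPowers} is the cartesian case of the iso underlying Kelly's enriched adjunction (5.1 in \cite{Kelly69}). These also occur in \cite{MM}, as does formula~(\ref{EqComposite}) below; we prove all that we use. Our contribution is the arrangement, and the saving is greatest in the first item of the theorem. For the second item we apply $p_!$ to an $\calE$-enriched situation, as \cite{MM} does, but we have only one functor to construct by hand and we reuse the lemma that proves the first item. Among related works, Lucyshyn-Wright \cite{LW} obtains Kelly's adjunction from a general 2-functoriality of change of base, and Ruiz Hern\'andez and Sol\'orzano \cite{RS} develop an unenriched alternative to the Hurewicz category. Neither theory is needed here.

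In Section~\ref{SecPre} we recall the definitions and justify the choice of $f_!$. In Sections~\ref{SecWK} and~\ref{SecHurewicz} we prove Theorem~\ref{ThmMain}. The last two sections are supplements. In Section~\ref{SecWeaker} we show that an arbitrary natural iso ${p_!g_*\cong f_!}$ suffices for the theorem. In Section~\ref{SecSurj} we give a short proof of an independent result of \cite{MM}, the criterion for surjectivity in Theorem~3.2 there.

\section{Pre-cohesive toposes and their `pieces' functors}
\label{SecPre}

In a cartesian closed category we write ${m:Z^Y\times Y^X\rightarrow Z^X}$ and ${j:1\rightarrow X^X}$ for internal composition and identities. In terms of generalized elements, they are determined by
\begin{equation}\label{EqInternal}
\ev(m(v,u),x)=\ev(v,\ev(u,x)) \qquad\textnormal{and}\qquad \ev(j,x)=x .
\end{equation}

Let ${G:\calV\rightarrow\calW}$ be a finite-product preserving functor between cartesian closed categories. We identify ${G1}$ with $1$ and, by means of the projections, ${G(X\times Y)}$ with ${GX\times GY}$. A natural transformation $\alpha$ between two such functors commutes with the projections, so ${\alpha_{X\times Y}=\alpha_X\times\alpha_Y}$. The comparison ${\kappa^G_{X,Y}:G(Y^X)\rightarrow(GY)^{GX}}$ is defined by
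\begin{equation}\label{EqKappa}
\ev\circ(\kappa^G_{X,Y}\times 1)=G\ev
\end{equation}
and is natural in $X$ and $Y$. We say that $G$ {\em preserves the exponential $Y^X$} if ${\kappa^G_{X,Y}}$ is an iso. Equivalently, ${G\ev:G(Y^X)\times GX\rightarrow GY}$ has the universal property of an evaluation map. If $K$ is a second functor of the same kind, with domain $\calW$, then
\begin{equation}\label{EqComposite}
\kappa^{KG}_{X,Y}=\kappa^K_{GX,GY}\circ K\kappa^G_{X,Y}
\end{equation}
because both sides have transpose ${KG\ev}$. Finally, ${G_\bullet\calV}$ denotes the $\calW$-category with the objects of $\calV$, hom-objects ${G(Y^X)}$, composition ${Gm}$ and identities ${Gj}$.

A geometric morphism ${p:\calE\rightarrow\calS}$ is {\em pre-cohesive} when there are adjunctions ${p_!\dashv p^*\dashv p_*\dashv p^!}$ in which $p^*$ and $p^!$ are fully faithful, $p_!$ preserves finite products, and the canonical ${\theta:p_*\rightarrow p_!}$ has epic components. An object $X$ of $\calE$ is then {\em weakly Kan} if $p_!$ preserves the exponential ${X^{p^*A}}$ for every $A$ in $\calS$, and $p$ is {\em cohesive} if all objects are weakly Kan. The {\em Hurewicz category} is the $\calS$-category ${\bfh\calE=(p_!)_\bullet\calE}$. Its full sub-$\calS$-category on the weakly Kan objects is denoted by ${\bfh(\wk\calE)}$.

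Let $g$, $p$ and ${f=pg}$ be as in Theorem~\ref{ThmMain}, and let $\nu$ and $\xi$ be the unit and counit of ${g^*\dashv g_*}$. By Definition~6.7 in \cite{MM}, $g$ {\em preserves pieces} if the following two conditions hold.
\begin{enumerate}
\item[(P1)] The map ${\nu_{p^*A}:p^*A\rightarrow g_*f^*A}$ is an iso for every $A$ in $\calS$. (One says that $g_*$ {\em preserves $\calS$-indexed coproducts}.)
\item[(P2)] The canonical natural transformation ${\lambda:p_!g_*\rightarrow f_!}$ is an iso.
\end{enumerate}
Here ${\lambda=f_!\xi\circ\varrho^{-1}_{g_*}}$, where ${\varrho:f_!g^*\rightarrow p_!}$ is the mate of the iso in (P1). We will have no use for this formula, for the following reason.

\begin{lemma}\label{LemInvariance}
Let ${\lambda:G\rightarrow G'}$ be any natural iso between finite-product preserving functors ${\calV\rightarrow\calW}$. Then $G$ and $G'$ preserve the same exponentials, and the maps ${\lambda_{Y^X}}$ form an iso of $\calW$-categories ${G_\bullet\calV\rightarrow G'_\bullet\calV}$ which is the identity on objects.
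\end{lemma}
\begin{proof}
The iso $\lambda$ acts on products factor by factor and, being natural, it carries ${G\ev}$, ${Gm}$ and ${Gj}$ to ${G'\ev}$, ${G'm}$ and ${G'j}$ respectively.
\end{proof}

So the weakly Kan objects of $\calF$ and the $\calS$-category $\bfh\calF$ may be computed with ${p_!g_*}$ in place of $f_!$. From now on we take
\[ f_!=p_!g_* . \]

\section{Direct images and weakly Kan objects}
\label{SecWK}

We need the preservation of powers by right adjoints in the following form.

\begin{lemma}\label{LemPowers}
For $E$ in $\calE$ and $F$ in $\calF$, the composite
\[ c:\; g_*(F^{g^*E}) \xrightarrow{\ \kappa^{g_*}\ } (g_*F)^{g_*g^*E} \xrightarrow{\ (g_*F)^{\nu_E}\ } (g_*F)^E \]
is an iso.
\end{lemma}
\begin{proof}
Each ${t:T\rightarrow g_*(F^{g^*E})}$ equals ${g_*s\circ\nu_T}$ for a unique ${s:g^*T\rightarrow F^{g^*E}}$. By (\ref{EqKappa}), and since ${\nu_T\times\nu_E=\nu_{T\times E}}$,
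\begin{equation}\label{EqTranspose}
\ev\circ(ct\times 1)=g_*\ev\circ(t\times\nu_E)=g_*(\ev\circ(s\times 1))\circ\nu_{T\times E} .
\end{equation}
This says that ${t\mapsto ct}$ is the composite of the transposition bijections
\begin{align*}
\calE(T,g_*(F^{g^*E})) &\cong \calF(g^*T,F^{g^*E}) \cong \calF(g^*(T\times E),F) \\
 &\cong \calE(T\times E,g_*F) \cong \calE(T,(g_*F)^E) .
\end{align*}
Hence $c$ is an iso by Yoneda.
\end{proof}

The first item of Theorem~\ref{ThmMain} now follows, together with its converse. (The converse is not stated in \cite{MM}, but it can also be read off Lemma~8.5 there.)

\begin{proposition}\label{PropWK}
An object $F$ is weakly Kan in $\calF$ if and only if ${g_*F}$ is weakly Kan in $\calE$.
\end{proposition}
\begin{proof}
Let $A$ be in $\calS$ and put ${D=f^*A=g^*p^*A}$. By (P1), ${\nu:p^*A\rightarrow g_*D}$ is an iso, so $g_*$ preserves the exponential ${F^D}$ by Lemma~\ref{LemPowers}. By (\ref{EqComposite}), ${f_!=p_!g_*}$ then preserves ${F^D}$ if and only if $p_!$ preserves ${(g_*F)^{g_*D}}$. As ${g_*D\cong p^*A}$, this holds if and only if $p_!$ preserves ${(g_*F)^{p^*A}}$.
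\end{proof}

\section{The adjunction between Hurewicz categories}
\label{SecHurewicz}

A functor has a left adjoint as soon as there is a universal arrow to it from each object (Theorem~IV.1.2(ii) in \cite{MacLane}). The enriched version is equally standard (Section~1.11 in \cite{Kelly82}). Over a cartesian base it reduces to the ordinary one, as we now recall.

\begin{lemma}\label{LemUniversal}
Let ${R:\calB\rightarrow\calA}$ be an $\calS$-functor. Suppose given, for each $E$ in $\calA$, an object ${LE}$ of $\calB$ and an arrow ${\eta_E:1\rightarrow\calA(E,RLE)}$ such that
\[ \calB(LE,F)\rightarrow\calA(E,RF), \qquad u\mapsto Ru\circ\eta_E \]
is an iso for every $F$. Then $L$ extends to an $\calS$-enriched left adjoint of $R$ with unit $\eta$. Its action on ${\calA(E,E')}$ is determined by ${RLv\circ\eta_E=\eta_{E'}\circ v}$.
\end{lemma}
\begin{proof}
For each $T$ in $\calS$, the $T$-elements of the hom-objects form ordinary categories $\calA_T$ and $\calB_T$, and each $\eta_E$ is a universal arrow to ${R:\calB_T\rightarrow\calA_T}$. So this functor has a left adjoint $L$ with unit $\eta$ and counit $\varepsilon$, uniquely determined by ${RLv\circ\eta_E=\eta_{E'}\circ v}$ and ${R\varepsilon_F\circ\eta_{RF}=1}$. By uniqueness, $L$ and $\varepsilon$ are natural in $T$, so they come from maps in $\calS$. These satisfy the equations of an enriched adjunction because they do so on $T$-elements for every $T$.
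\end{proof}

\begin{proposition}\label{PropAdjunction}
The assignment ${F\mapsto g_*F}$ and the maps
\[ p_!\kappa^{g_*}:\; \bfh\calF(F,F')=p_!g_*({F'}^F)\longrightarrow p_!((g_*F')^{g_*F})=\bfh\calE(g_*F,g_*F') \]
form an $\calS$-functor ${R:\bfh\calF\rightarrow\bfh\calE}$. It has an $\calS$-enriched left adjoint $L$ with ${LE=g^*E}$.
\end{proposition}
\begin{proof}
Write $\kappa$ for ${\kappa^{g_*}}$. Applying $g_*$ to (\ref{EqInternal}) and using (\ref{EqKappa}) we get
\[ \ev(\kappa((g_*m)(v,u)),x)=\ev(\kappa v,\ev(\kappa u,x)) \qquad\textnormal{and}\qquad \ev(\kappa(g_*j),x)=x . \]
That is, ${\kappa\circ g_*m=m\circ(\kappa\times\kappa)}$ and ${\kappa\circ g_*j=j}$. The images of these two equations under $p_!$ say that $R$ is an $\calS$-functor.

Let ${\eta_E=p_!\ulcorner\nu_E\urcorner}$, where ${\ulcorner\nu_E\urcorner:1\rightarrow(g_*g^*E)^E}$ is the name of $\nu_E$. Internal pre-composition with ${\ulcorner\nu_E\urcorner}$ is the map ${(g_*F)^{\nu_E}}$. Therefore ${u\mapsto Ru\circ\eta_E}$ is the map
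\[ p_!c:\bfh\calF(g^*E,F)\rightarrow\bfh\calE(E,g_*F), \]
which is an iso by Lemma~\ref{LemPowers}. So Lemma~\ref{LemUniversal} applies.
\end{proof}

The left adjoint is induced by $g^*$ on hom-objects as well. To see this, take ${T={E'}^E}$, ${F=g^*E'}$ and ${s=\kappa^{g^*}_{E,E'}}$ in (\ref{EqTranspose}). The right hand side becomes ${g_*g^*\ev\circ\nu_{T\times E}=\nu_{E'}\circ\ev}$, so ${ct=(\nu_{E'})^E}$. Since $L$ is determined by ${p_!c\circ L_{E,E'}=p_!((\nu_{E'})^E)}$, we obtain
\[ L_{E,E'}=p_!t=p_!(g_*\kappa^{g^*}_{E,E'}\circ\nu_T) . \]
Hence $L$, $R$ and $\eta$ are the functors and the unit of Proposition~9.4 in \cite{MM}.

\begin{corollary}\label{CorCohesive}
If $f$ is cohesive then ${L\dashv R}$ restricts to an $\calS$-enriched adjunction between ${\bfh(\wk\calE)}$ and $\bfh\calF$.
\end{corollary}
\begin{proof}
By Proposition~\ref{PropWK}, $R$ takes values in the full sub-$\calS$-category ${\bfh(\wk\calE)}$.
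\end{proof}

This completes the proof of Theorem~\ref{ThmMain}.

\section{Dispensing with indexed coproducts}
\label{SecWeaker}

So far we have not used that $\theta$ is epi, and (P1) was used only in the proof of Proposition~\ref{PropWK}. The former condition can take the place of the latter.

\begin{proposition}\label{PropWeaker}
Let $p$ and ${f=pg}$ be pre-cohesive. If there is any natural iso ${p_!g_*\cong f_!}$ then the three conclusions of Theorem~\ref{ThmMain} hold, and $g_*$ also reflects weakly Kan objects.
\end{proposition}
\begin{proof}
As before, we may take ${f_!=p_!g_*}$, and only Proposition~\ref{PropWK} needs a new argument. By (\ref{EqComposite}) and the naturality of ${\kappa^{p_!}}$ in the exponent,
\[ \kappa^{p_!}_{E,g_*F}\circ p_!c=(f_!F)^{p_!\nu_E}\circ\kappa^{f_!}_{g^*E,F} . \]
Since $c$ is an iso, it suffices to prove that ${p_!\nu_{p^*A}}$ is an iso for every $A$.

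The unit of ${f^*\dashv f_*}$ is the unit of ${p^*\dashv p_*}$ followed by ${p_*\nu_{p^*}}$. Both units are isos, so ${p_*\nu_{p^*}}$ is an iso. The equation ${p_!\nu_{p^*A}\circ\theta=\theta\circ p_*\nu_{p^*A}}$ then shows that ${p_!\nu_{p^*A}}$ is epi.

Now, the domain and codomain of ${p_!\nu_{p^*}:p_!p^*\rightarrow f_!f^*}$ are both isomorphic to ${1_\calS}$. So, up to isos, it is a natural transformation ${e:1_\calS\rightarrow 1_\calS}$ with epic components. If ${u,v:T\rightarrow A}$ satisfy ${e_Au=e_Av}$ then ${ue_T=ve_T}$ by naturality, and so ${u=v}$. Thus $e_A$ is both mono and epi in the topos $\calS$, and hence an iso.
\end{proof}

\begin{example}[The hypothesis is strictly weaker]
Let $\calE$ be the topos of sets equipped with an idempotent. Each connected component of such a set contains exactly one fixed point, so ${p:\calE\rightarrow\Set}$ is pre-cohesive with ${p_*\cong p_!}$. Let ${g:\Set\rightarrow\calE}$ have the forgetful functor as inverse image, so that $f$ may be taken to be the identity. Then ${g_*A}$ is ${A\times A}$ with the idempotent ${(a,b)\mapsto(b,b)}$, and ${p_!g_*A\cong A=f_!A}$ naturally in $A$. On the other hand, ${\nu_{p^*A}}$ is the diagonal of $A$, so (P1) fails.
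\end{example}

\section{Interior points and surjections}
\label{SecSurj}

Let $\calC$ be a small category with Yoneda embedding ${y:\calC\rightarrow\widehat{\calC}}$. A filtering functor ${A:\calC\rightarrow\Set}$ induces a geometric morphism ${q:\Set\rightarrow\widehat{\calC}}$ with ${q^*y=A}$ (Sections~VII.5 and~VII.6 in \cite{MacLaneMoerdijk}). It is {\em surjective} if $q^*$ is faithful or, equivalently, reflects isos. Following \cite{MM}, call an element of ${AC}$ {\em interior} if it lies in the image of ${Au}$ only when ${u:C'\rightarrow C}$ is split epi.

The proof of the next result in \cite{MM} calculates with the equivalence relation that presents ${q^*P}$ as a tensor product. The exactness of $q^*$ is enough.

\begin{theorem}[Marmolejo--Menni]
If every ${AC}$ has an interior element then $q$ is surjective.
\end{theorem}
\begin{proof}
As the representables generate, it suffices to show that two maps ${x,x':yC\rightarrow P}$ with ${q^*x=q^*x'}$ are equal. Their equalizer is a sieve $S$ on $C$, and ${q^*S\rightarrow AC}$ is a bijection because $q^*$ preserves equalizers. Since $q^*$ preserves colimits, the maps ${Au}$ with ${u\in S}$ cover ${AC}$. One of them reaches an interior element, so $S$ contains a split epi, and therefore the identity of $C$. That is, ${x=x'}$.
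\end{proof}

The converse holds too. The maps into $C$ that are not split epi form a proper sieve, and if ${AC}$ has no interior element then $q^*$ inverts its inclusion into ${yC}$. The resulting equivalence is an instance of the known characterization of surjections by cover-reflecting flat functors; see Proposition~6.1 in \cite{Caramello}.

\end{document}
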